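# Rigorous topological superfluidity from a non-Abelian dynamical gauge field in an optical Raman lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a strong Hubbard attraction compensates a large Zeeman splitting, the spin-orbit coupling of an optical Raman lattice becomes a non-Abelian dynamical gauge field. The topological superfluid predicted for this system has so far rested on mean-field theory. We couple the lattice to a stiff, vortex-free molecular condensate whose phase fluctuates from site to site, and prove that the ground state is a topological superfluid. The Hamiltonian conserves particle number and has only on-site and nearest-neighbor terms. We establish off-diagonal long-range order, a single-fermion gap of the order of the hopping, a fermion parity switch on the torus, and Chern number $\pm1$. The bounds are uniform in the system size and in the Hubbard attraction, up to and including infinite attraction. The proof uses a cluster expansion that leaves the gapless phonons unexpanded.

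---

*Introduction.*—Gauge fields that respond to the local density give ultracold atoms access to phases with no single-particle counterpart, and Abelian examples have been realized [1]. Zhou, Yang, Wang and Liu showed how a two-dimensional (2D) optical Raman lattice [2] can generate a non-Abelian one [3]. In their scheme a Zeeman field blocks single-atom spin flips, while a resonant Hubbard attraction lets two neighboring spin-down atoms turn into a doublon. They predicted a topological superfluid (TSF) with Chern number $\pm1$. Their density-matrix renormalization group data support pairing on narrow cylinders, but the gap and the topology come from a mean-field decoupling. The recent extension to Weyl superfluids is also a mean-field calculation [4].

Two obstacles stand in the way of a proof. The gauge field is a hard constraint, so its decoupling has no small parameter. A neutral superfluid also has a Goldstone mode, so the stability theorems for gapped fermions [5] do not apply, and stability against phonons has been argued only perturbatively [6]. Known proofs of a parity switch with number conservation use long-range pairing interactions [7] or one global phase variable [8]. Exact topological ground states are known for frustration-free models [9,10], but in the recent flat-band models the fermion gap remains an assumption [10]. Long-range order has been proved for lattice fermions with short-range interactions [11], with no statement about topology. Can the dynamical gauge field be proved to give a gapped TSF when all couplings are local and the phase fluctuates?

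We show that it can, after adding one ingredient to the scheme of Ref. [3]: on-site conversion of atom pairs into a molecular condensate. Such reservoirs have been proposed before as classical pair fields [12]. Ours is a quantum field with gapless phonons. The result goes beyond earlier work in three ways. First, nothing is decoupled, and one set of bounds covers every attraction $0\le U\le\infty$. Second, the fermion gap is bounded below by almost the full Bogoliubov value, which is of the order of the hopping. Third, long-range order, this gap and the parity switch are proved together for a local, number-conserving 2D system, to our knowledge for the first time. We do not prove that the lattice orders without the molecules.

*Scheme.*—The atoms live on $\Lambda=(\mathbb Z/L\mathbb Z)^2$ with $L$ even. The Hamiltonian of Ref. [3] is

$$
H_R=\sum_{\ell=(x,y)}s_\ell\,(c_x^\dagger T_\ell c_y+\text{h.c.})+\sum_x\Big[m_z(n_{x\uparrow}-n_{x\downarrow})-U(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-\nu q_x\Big],
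\tag{1}
$$

$$
T_\ell=\begin{pmatrix}-t_0&\lambda_\ell t_{\rm so}\\-\bar\lambda_\ell t_{\rm so}&t_0\end{pmatrix}.
$$

Here $q_x=n_{x\uparrow}+n_{x\downarrow}-1$. Each bond $\ell$ points along the first or second axis, with $\lambda_\ell=1$ or $i$ respectively. The signs $s_\ell$ impose periodic (P) or antiperiodic (A) boundary conditions $\alpha\in\{PP,PA,AP,AA\}$.

The case $U=\infty$ means $U,m_z\to\infty$ at fixed $m_z-U/2$. The singly occupied state $|\!\uparrow\rangle$ is then excluded, and the hopping contains $c_\uparrow n_\downarrow$ and $c_\downarrow(1-n_\uparrow)$ in place of $c_\uparrow$ and $c_\downarrow$. This is the dynamical gauge field of Ref. [3].

The molecules live on a lattice $\Gamma\supseteq\Lambda$, with phase $\theta_x$ and excess number $p_x=i\partial/\partial\theta_x$. The full Hamiltonian is

$$
H=H_R-g\sum_{x\in\Lambda}\big(e^{i\theta_x}c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}+\text{h.c.}\big)+\frac\kappa2\sum_{x\in\Gamma}\Big(p_x+\frac{q_x}2\Big)^2+\frac J2\sum_{\ell\subset\Gamma}(\nabla_\ell\theta)^2,
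\tag{2}
$$

where $\nabla_\ell\theta=\theta_y-\theta_x$, and $q_x=0$ outside $\Lambda$. The last two terms are the phonon Hamiltonian of a condensate whose compressional energy depends on the total density. The $\theta_x$ are real, and wave functions are periodic only under a common shift by $2\pi$. Thus there are no vortices.

The total number $N=\sum_xq_x+2\sum_xp_x$, measured from an even reference value, is conserved. Attach the phase to the atoms with $W=\exp(\frac i2\sum_x\theta_xq_x)$. This removes $\theta$ from the conversion term and multiplies each hopping by $e^{i\nabla_\ell\theta/2}$. The lowest energy at fixed $N$ is then exactly (Sec. S-1)

$$
E_\alpha(N)=\frac{\kappa N^2}{8|\Gamma|}+E_\alpha^{(-1)^N},
\tag{3}
$$

where $E^\pm_\alpha$ are the lowest energies of the transformed system with even and odd fermion parity.

*Single-site problem.*—We first identify the state to which the true ground state will be compared. Following Shiba [13], put $d=c_\uparrow$ and $h=c_\downarrow^\dagger$, so that $|\!\downarrow\rangle$ is the vacuum. Write $g=G\sin\chi$ and $\nu=G\cos\chi$, and define

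$$
a=\cos\tfrac\chi2\,d+\sin\tfrac\chi2\,h,\qquad b=-\sin\tfrac\chi2\,d+\cos\tfrac\chi2\,h .
$$

After the transformation $W$, the on-site energy is, up to a constant,

$$
\xi n_a+(\xi+2G)n_b+Un_an_b,\qquad \xi=m_z-U/2-G .
\tag{4}
$$

The gauge constraint thus reads $n_an_b=0$. It holds automatically when the heavy mode $b$ is empty, whatever the density of $a$. At uniform phase, the part of the Hamiltonian that contains only $a$ is

$$
H_a=\xi\sum_xn_{a,x}+\sum_\ell s_\ell\big(-t_0a_x^\dagger a_y+\lambda_\ell t_{\rm so}\sin\chi\,a_x^\dagger a_y^\dagger+\text{h.c.}\big).
\tag{5}
$$

This is a $p+ip$ superfluid with spectrum

$$
E_k^2=[\xi-2t_0(\cos k_1+\cos k_2)]^2+4t_{\rm so}^2\sin^2\!\chi\,(\sin^2k_1+\sin^2k_2).
$$

The conversion term does not act on $|\!\downarrow\rangle$. The odd-parity pairing comes from the correlated spin flips, which is the mechanism of Ref. [3]. For $U=0$ it reduces to the familiar route through spin-orbit coupling and $s$-wave pairing [14].

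Let $\Delta_0=\min_kE_k$, and let $n_0$ be the ground-state density of $a$ in infinite volume. The Chern number of $H_a$ is $\pm1$ for $0<|\xi|<4t_0$, changes sign with $\xi$, and vanishes for $|\xi|>4t_0$ [15]. Unpaired momenta $k=-k$ exist only for $\alpha=PP$, and an odd number of them is filled exactly when $|\xi|<4t_0$. The ground state of $H_a$ is odd in that case and even in all others.

*Phase diagram.*—We treat two geometries.

- **(A) Planar condensate:** $\Gamma=\Lambda$, with $t_{\rm so}\ge t_0$ and $\chi=\pi/2$ (one atom per site).
- **(B) Immersed lattice:** $\Lambda$ is a plane in $\Gamma=(\mathbb Z/L\mathbb Z)^3$, with any $t_{\rm so}$ and any $\chi\in(0,\pi)$.

Both include the choice $t_{\rm so}=t_0$ of Ref. [3]. The fermion gap is measured by the odd-even staggering

$$
D_\alpha(N)=(-1)^N\Big[\tfrac12E_\alpha(N+1)+\tfrac12E_\alpha(N-1)-E_\alpha(N)\Big].
$$

**Theorem.** *Consider geometry (A) or (B). Fix $t_0,t_{\rm so}>0$, $\chi$, $\xi\notin\{0,\pm4t_0\}$ and $0<\varepsilon<\frac12$. There is a constant $C_0$ such that, if $G,J\ge C_0t_0$ and $0<\kappa\le t_0/C_0$, the following holds for all sufficiently large even $L$, uniformly in $U\in[0,\infty]$.*

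*(i) Gap and parity switch. For every $N$,*

$$
D_\alpha(N)\le-(1-\varepsilon)\Delta_0\quad\text{if }\alpha=PP\text{ and }|\xi|<4t_0,\qquad D_\alpha(N)\ge(1-\varepsilon)\Delta_0\quad\text{otherwise.}
$$

*The four energies $E_\alpha=\min(E_\alpha^+,E_\alpha^-)$ agree up to an error exponentially small in $L$.*

*(ii) Long-range order. For $\alpha=AA$ and even $N$, the ground state (averaged over the ground space if it is degenerate) satisfies*

$$
\frac1{L^4}\sum_{x,y}\langle c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}c_{y\downarrow}c_{y\uparrow}\rangle\ge(1-\varepsilon)\Big(\frac{n_0\sin\chi}2\Big)^2 .
$$

*(iii) Chern number. In any infinite-volume limit of that state, the Nambu one-body density matrix of the neutral fermions $e^{-i\theta_x/2}c_x$ is analytic in $k$. It lies within $\varepsilon$ in norm of the projector for the ground state of $H_a$ with $b$ empty. Its band of eigenvalues above $\frac12$ therefore has the Chern number of $H_a$.*

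For $t_{\rm so}=t_0$, $\chi=\pi/2$ and $|\xi|=2t_0$, one finds $E_k^2=4t_0^2[1+2(1-\cos k_1)(1-\cos k_2)]$. The proved gap is then $2(1-\varepsilon)t_0$, however large the compensating Zeeman and Hubbard energies are.

By (iii), the atomic filling is $1+n_0\cos\chi+O(\varepsilon)$. As $\xi\to-4t_0$ and $\sin\chi\to0$ we have $n_0\to1$, so in geometry (B) the TSF occurs arbitrarily close to any filling between 0 and 2. The change of the Chern number by two across the resonance, found in mean field in Ref. [3], is recovered across $\xi=0$.

*Fluctuation analysis.*—We now derive the theorem from two lemmas, which are proved in the Supplementary Material. Set $t_0=1$. Constants $C,c>0$ may depend on $t_{\rm so},\chi,\xi$ and on the number $\eta$ below, but not on $L,\beta,U,G,J,\kappa$ or $R$.

Section S-1 writes the transformed Hamiltonian as

$$
\hat H_\alpha=H_0+H_{\rm ph}+\sum_{\ell\subset\Lambda}V_\ell .
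\tag{6}
$$

Here $H_{\rm ph}$ describes free phonons, and $H_0$ is $H_a$ plus free on-site heavy fermions of energy at least $\xi+2G$. The $V_\ell$ are bounded independently of $U$, but they are not small. Let $Z_\alpha$ and $Z^0_\alpha$ be the partition functions of $\hat H_\alpha$ and $H_0$, and put $Z_*=\max(Z_\alpha,Z_{AA})$.

**Lemma 1.** *Let $\rho,\beta\ge1$, $J\ge C\rho^2$ and $\kappa\le\rho^{-2}$. For every set $S$ of bonds in $\Lambda$,*

$$
\operatorname{Tr}\exp\Big[-\beta\Big(\hat H_\alpha-\rho\sum_{\ell\in S}|\nabla_\ell\theta|\Big)\Big]\le e^{5\beta|S|}Z_* .
\tag{7}
$$

*Let $\bar\theta$ be the average of $\theta$ over $\Lambda$. Every ground state of $\hat H_{AA}$ obeys*

$$
L^{-2}\sum_{x\in\Lambda}\langle(\theta_x-\bar\theta)^2\rangle\le C\big(\sqrt{\kappa/J}+J^{-2}\big).
\tag{8}
$$

**Lemma 2.** *Fix $0<\eta<\frac13$. Let $R$ and $L$ be large, let $G,J,\kappa^{-1}\ge CR^2$, and let $\beta\ge L$ be an integer.*

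*(a) Let $O$ be an odd fermion monomial times a bounded function of $\theta$. Then, with $C_{O,L}$ independent of $\beta$,*

$$
\operatorname{Tr}\big[O^\dagger e^{-\beta\hat H_\alpha/2}Oe^{-\beta\hat H_\alpha/2}\big]\le C_{O,L}\,e^{-(1-3\eta)\Delta_0\beta/2}Z_* .
$$

*(b) Let $\alpha=AA$, and let $O,O'$ be odd fermion monomials on single sites $x,y$. The thermal expectations of $OO'$ for $\hat H$ and for $H_0$ differ by at most $CR^{-\eta}e^{-c|x-y|}$.*

*(c) For every $\alpha$,*

$$
\left|\frac{Z_\alpha Z^0_{AA}}{Z_{AA}Z^0_\alpha}-1\right|\le\exp(C\beta L^2e^{-cL})-1 .
$$

We begin with the four boundary conditions. Since $E_k$ is analytic, Poisson summation shows that their free ground energies differ by $O(e^{-cL})$. Take $\beta=\lceil e^{c'L}\rceil$ with $c'$ small. Then (c) gives $\frac12\le Z_\alpha/Z_{AA}\le2$.

Next, $\hat H_\alpha$ lies above $H_{\rm ph}-CL^2$, and $E_\alpha$ is at most the phonon ground energy plus $CL^2$. There are at most $L^3$ phonon modes, each of frequency at least $c\sqrt{\kappa J}/L$. Hence

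$$
0\le\log Z_\alpha+\beta E_\alpha\le\log\operatorname{Tr}e^{-(\hat H_\alpha-E_\alpha)}\le C\big(L^2+L^4/\sqrt{\kappa J}\big).
$$

Dividing by $\beta$ shows that $|E_\alpha-E_{AA}|$ is exponentially small in $L$.

Let $\Phi^\pm$ be states of energy $E^\pm_\alpha$. They solve an elliptic system with analytic coefficients, so they are real analytic in $\theta$ and nonzero almost everywhere. Therefore some $O$ of the type in (a) has $\langle\Phi^-|O|\Phi^+\rangle\ne0$. The trace in (a) is a sum of nonnegative terms. Keeping this one term and letting $\beta\to\infty$ gives

$$
E_\alpha^++E_\alpha^-\ge2\min(E_\alpha,E_{AA})+(1-3\eta)\Delta_0 .
$$

Thus $|E^+_\alpha-E^-_\alpha|\ge(1-4\eta)\Delta_0$ for large $L$. We choose $\eta=\varepsilon/5$.

To find the sign, fix $L$ and send $G,J\to\infty$ at fixed $\xi,\chi,\kappa,U$. The bound just proved holds along this path, so by continuity the sign of $E^-_\alpha-E^+_\alpha$ is constant. In the limit, phonons and heavy fermions cost infinite energy while the $V_\ell$ stay bounded. The projection of $V_\ell$ onto their common vacuum tends to zero, by Eq. (S2). The sign is therefore that of $H_a$. Equation (3) gives $D_\alpha(N)=E^-_\alpha-E^+_\alpha+(-1)^N\kappa/(8|\Gamma|)$, which proves (i).

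By (i), the ground states of $\hat H_{AA}$ are even, and so they describe every even $N$. Let $\beta\to\infty$ in (b). Every normal-ordered bilinear in $d,h$ then differs from its reference value by at most $CR^{-\eta}e^{-c|x-y|}$. The state is translation invariant up to moving the boundary signs. A Fourier transform now gives (iii) for large $R$.

Finally, put $\mathcal P=L^{-2}\sum_xe^{i(\theta_x-\bar\theta)}h_x^\dagger d_x$. The sum in (ii) equals $\langle\mathcal P^\dagger\mathcal P\rangle$ in the transformed frame, and this is at least $|\langle\mathcal P\rangle|^2$. By (8), $\langle\mathcal P\rangle$ is close to $\langle h^\dagger d\rangle$. By (b), the latter is close to $\frac12n_0\sin\chi$. Both errors vanish as $R\to\infty$, which proves (ii). ∎

*Conclusion.*—The dynamical gauge field of an optical Raman lattice, coupled to a stiff molecular condensate, provably supports a gapped TSF with Chern number $\pm1$. The result holds with exact number conservation and gapless phase fluctuations, at any strength of the compensated Hubbard interaction. The constant $C_0$ is finite but has not been optimized. Two problems remain open: the limit $g\to0$, where the doublons must supply their own phase stiffness, and a condensate with dynamical vortices.

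---

# Supplementary Material

## S-1. Effective Hamiltonian

**Fixed particle number.** We have $W^\dagger c_xW=e^{i\theta_x/2}c_x$ and $W^\dagger(p_x+q_x/2)W=p_x$, so $N$ becomes $2\sum_xp_x$. In the sector $N$, a transformed state is $e^{-iN\theta_0/2}$ times a function of the phase differences, where $\theta_0$ is the average of $\theta$ over $\Gamma$.

A common shift by $2\pi$ multiplies $W$ by $(-1)^{\sum q_x}$. Periodicity therefore forces the fermion parity to be $(-1)^N$. The kinetic energy of $\theta_0$ is $\kappa N^2/(8|\Gamma|)$, which proves Eq. (3). From now on $\theta$ has zero mean, and $H_{\rm ph}=\frac\kappa2\sum p_x^2+\frac J2\sum(\nabla_\ell\theta)^2$.

**Absorbing the interaction.** Add a fermion mode $f$ on each site, and represent the state $a^\dagger b^\dagger|0\rangle$ by $a^\dagger f^\dagger|0\rangle$. This preserves parity. With $\Pi=(1-n_a)(1-n_b)(1-n_f)$, the physical operators $a$ and $b$ become

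$$
\hat a=\Pi a+b^\dagger\Pi fa,\qquad \hat b=\Pi b-a^\dagger\Pi fa .
\tag{S1}
$$

On the four physical states, Eq. (4) equals the quadratic expression $\xi n_a+(\xi+2G)n_b+(\xi+2G+U)n_f$. For $U=\infty$ we omit the mode $f$ and the last terms of (S1).

Let $\hat d,\hat h$ be the corresponding combinations of $\hat a,\hat b$, and put $\hat c=(\hat d,\hat h^\dagger)$. We define $\hat H$ as the sum of this on-site energy, $H_{\rm ph}$, and the hopping $\sum_\ell(e^{i\nabla_\ell\theta/2}B_\ell+\text{h.c.})$, where $B_\ell=s_\ell\hat c_x^\dagger T_\ell\hat c_y$.

The set of unphysical sites is conserved. Such a site has no hopping and has energy at least $2G-3|\xi|>0$. Replacing its state by $|0\rangle$ lowers the energy expectation, because the hopping terms are odd on that site. Hence all ground states of $\hat H$ are physical, and the physical states $\Phi^\pm$ are eigenstates of $\hat H$.

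**Form of the perturbation.** Call $b$ and $f$ heavy. After normal ordering, the only term of $\hat a$ without a heavy operator is $a$, and $\hat b$ has no such term. The terms of $B_\ell+B_\ell^\dagger$ without heavy operators therefore give the bond term of Eq. (5). This yields Eq. (6), with

$$
V_\ell=\big[(e^{i\nabla_\ell\theta/2}-1)B_\ell+\text{h.c.}\big]+\sum_\varphi\big(\varphi^\dagger Y_\varphi+Y'_\varphi\varphi\big).
\tag{S2}
$$

Here $\varphi$ runs over the heavy modes on $\ell$. The operators $B_\ell,Y_\varphi,Y'_\varphi$ are polynomials in the at most 12 Majorana operators of the bond, with coefficients bounded by $C$.

## S-2. Bounds on the phase fluctuations

We first bound the response to real sources $j_\ell$ on the bonds of $\Lambda$, and then prove Lemma 1. Write $j\cdot\nabla\theta=\sum_\ell j_\ell\nabla_\ell\theta$.

### Sources in the planar geometry

We claim that, for every $\alpha$,

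$$
\operatorname{Tr}e^{-\beta(\hat H_\alpha-j\cdot\nabla\theta)}\le e^{\beta\|j\|_2^2/2J}Z_{AA}.
\tag{S3}
$$

The argument combines Gaussian domination [16] with fermionic reflection positivity [17]. To have a product over sites, restore the mode $\theta_0$ on the real line and add a small mass term $\propto\sum\theta_x^2$. That mode factors out exactly, and the mass can be removed at the end.

Let $r$ be a reflection that bisects a family of bonds, whose phase is $\lambda_\perp\in\{1,i\}$. Define an antilinear, order-preserving $*$-isomorphism $\Theta$ from the left half to the right half by

$$
\theta_x\mapsto\theta_{rx},\quad p_x\mapsto-p_{rx},\quad (a,b,f)_x\mapsto\omega\,(a,-b,-f)_{rx},\qquad\omega=-i\bar\lambda_\perp .
$$

It preserves the on-site terms and conjugates traces. By (S1), $\hat a\mapsto\omega\hat a$ and $\hat b\mapsto-\omega\hat b$. Since $\chi=\pi/2$, this means $\hat d\mapsto\omega\hat h$ and $\hat h\mapsto\omega\hat d$.

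Choose $\zeta$ with $\zeta^2=\bar\lambda_\perp$, and put

$$
\psi_1=\frac{\zeta}{\sqrt2}\big(e^{i\theta/2}\hat d+e^{-i\theta/2}\hat h\big),\qquad
\psi_2=\frac{i\zeta}{\sqrt2}\big(e^{i\theta/2}\hat d-e^{-i\theta/2}\hat h\big).
$$

Both satisfy $\Theta\psi_x=-i\psi_{rx}$. The hopping on $\ell=(x,y)$ is $s_\ell$ times

$$
\sum_{\psi=\psi_1,\psi_2}\big[-t_0\psi_x^\dagger\psi_y+t_{\rm so}(\lambda_\ell/\lambda_\perp)\psi_x^\dagger\psi_y^\dagger+\text{h.c.}\big].
$$

For a bond inside one half, $\Theta$ maps this expression to that of the mirror bond. Indeed, $\Theta$ changes the sign of $\psi^\dagger\psi^\dagger$. This sign is canceled by the reversed orientation if $\lambda_\ell/\lambda_\perp=1$, and by complex conjugation if $\lambda_\ell/\lambda_\perp=\pm i$.

For a bisected bond, write $\psi=(P+iQ)/2$ with $P,Q$ Hermitian. Then $\Theta$ exchanges $P$ and $Q$. If $x$ is on the left, the expression equals

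$$
-\frac i2\sum_\psi\big[(t_{\rm so}+t_0)P_x\,\Theta P_x+(t_{\rm so}-t_0)Q_x\,\Theta Q_x\big].
\tag{S4}
$$

Both coefficients are nonnegative because $t_{\rm so}\ge t_0$. On the other cut of the torus, the head of the bond is on the left. There one gets the same form with $P\leftrightarrow Q$ and the opposite overall sign. Call the choice $s_\ell=+1$ on the first cut and $s_\ell=-1$ on the second *canonical*.

Let $\mathcal Z(j,s)$ be the partition function with $(\nabla_\ell\theta)^2$ replaced by $(\nabla_\ell\theta-j_\ell/J)^2$. We allow any signs $s$ whose product around each plaquette is $+1$. Apply the Trotter formula, expand in the bisected hoppings, and Fourier transform the bisected Gaussian factors. For odd operators $O_m$ on the left and $O'_m$ on the right,

$$
\operatorname{Tr}\prod_{m=1}^n(iO_mO'_m)=\operatorname{Tr}_{\rm left}\Big(\prod_mO_m\Big)\operatorname{Tr}_{\rm right}\Big(\prod_mO'_m\Big).
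$$

For odd $n$ both sides vanish, and for even $n$ the reordering sign cancels $i^n$. The identity is unchanged by inserting even operators in either half.

Thus $\mathcal Z$ is an integral, with positive weight, of three factors: a left trace, the complex conjugate of a left trace built from the mirrored right data, and a phase. The phase is 1 if the bisected bonds have $j=0$ and canonical signs. The Cauchy–Schwarz inequality gives

$$
\mathcal Z(j,s)^2\le\mathcal Z(j^-,s^-)\,\mathcal Z(j^+,s^+).
$$

Here $(j^\mp,s^\mp)$ is obtained by keeping one half, mirroring it, and putting $j=0$ and canonical signs on the bisected bonds. These sign fields again have trivial plaquette products. They are antiperiodic in the reflected direction and have the original boundary condition in the other.

Now maximize $\mathcal Z$ over all such $s$ and over sources with values in the finite set $\{0,\pm j_\ell\}$. Choose a maximizer with the most zeros. If one of its sources were nonzero, reflecting through that bond would give two maximizers, one of which has more zeros. So the maximum is attained at $j=0$. One more reflection in each direction shows that it equals $Z_{AA}$. Expanding the square gives (S3).

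### Sources in the immersed geometry

Let $\mathcal G$ be the inverse of the positive lattice Laplacian on mean-zero functions on $\Gamma$. Shift $\theta$ by $\phi=J^{-1}\mathcal G\nabla^*j$. This removes the source and lowers the phonon energy by at most $\|j\|_2^2/2J$. It changes $\sum V_\ell$ in norm by at most $C\sum_{\ell\subset\Lambda}|\nabla_\ell\phi|$.

In three dimensions, $|\nabla\nabla\mathcal G(x)|\le C(1+|x|)^{-3}$ uniformly in $L$, and this is summable over a plane. Hence

$$
\operatorname{Tr}e^{-\beta(\hat H_\alpha-j\cdot\nabla\theta)}\le e^{\beta(\|j\|_2^2/2+C\|j\|_1)/J}Z_\alpha .
\tag{S5}
$$

### Proof of Eq. (7)

For $j_\ell=\pm\rho$ on $S$ and $j_\ell=0$ elsewhere, the right sides of (S3) and (S5) are at most $e^{\beta|S|}Z_*$. It remains to localize the sign of each gradient.

Take a smooth function $F$ that rises from $0$ at $-1$ to $\pi/2$ at $+1$, is constant outside this interval, and has $|F'|\le1$. Put $w_+(u)=\sin F(\rho u)$ and $w_-(u)=\cos F(\rho u)$. On the support of $w_\pm$ we have $|u|\le\pm u+2/\rho$.

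For $\sigma\in\{\pm\}^S$, let $w_\sigma=\prod_\ell w_{\sigma_\ell}(\nabla_\ell\theta)$. Then $\sum_\sigma w_\sigma^2=1$, and

$$
\hat H=\sum_\sigma w_\sigma\hat Hw_\sigma-\frac\kappa2\sum_{\sigma,x}(\partial_{\theta_x}w_\sigma)^2 .
$$

The last term is at most $\kappa\rho^2|S|\le|S|$ in size. Therefore

$$
\hat H-\rho\sum_{\ell\in S}|\nabla_\ell\theta|\ge\sum_\sigma w_\sigma\Big(\hat H-\rho\sum_{\ell\in S}\sigma_\ell\nabla_\ell\theta\Big)w_\sigma-3|S| .
$$

The map $\Psi\mapsto(w_\sigma\Psi)_\sigma$ is an isometry. By the min-max principle, the trace in (7) is at most $e^{3\beta|S|}$ times the sum of the $2^{|S|}$ traces with linear sources. This proves (7).

### Proof of Eq. (8)

Write $\hat k^2=\sum_m4\sin^2(k_m/2)$, and let $\Omega$ be a ground state of $\hat H_{AA}$ with energy $E$. We use that $L^{-2}\sum_{k\ne0}|\hat k|^{-1}$ is bounded in two dimensions.

In geometry (A), let $\theta_u$ be the component of $\theta$ along a real normalized Laplacian eigenvector $u$ with eigenvalue $\hat k^2$. Take $j\propto\nabla u$ in (S3) and let $\beta\to\infty$. To first order in $j$, $\theta_u$ has no matrix elements within the ground space. To second order,

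$$
\langle\theta_u(\hat H-E)^{-1}\theta_u\rangle\le\frac1{2J\hat k^2}.
$$

The double commutator gives $\langle\theta_u(\hat H-E)\theta_u\rangle=\kappa/2$. By Cauchy–Schwarz, $\langle\theta_u^2\rangle\le\sqrt{\kappa/J}/(2|\hat k|)$. Summing over modes gives (8).

In geometry (B), let $A_{k,k_3}$ annihilate a phonon of frequency $\omega=[\kappa J(\hat k^2+\hat k_3^2)]^{1/2}$, where $k\neq0$ is the in-plane momentum. Then

$$
L^{-1}\sum_{x\in\Lambda}e^{-ikx}\theta_x=A_k+A^\dagger_{-k},\qquad A_k=\sum_{k_3}\Big(\frac\kappa{2\omega L}\Big)^{1/2}A_{k,k_3}.
$$

Put $\mathcal F_k=L^{-1}\sum_xe^{-ikx}\partial V/\partial\theta_x$, with $V=\sum V_\ell$. Commuting $A_{k,k_3}$ with $\hat H$ gives

$$
(\hat H-E+\omega)A_{k,k_3}\Omega=-\Big(\frac{\kappa}{2\omega L}\Big)^{1/2}\mathcal F_k\Omega .
$$

Since $\hat H\ge E$ and $|\hat k|\ge c/L$,

$$
\|A_k\Omega\|\le\frac{\|\mathcal F_k\Omega\|}{2JL}\sum_{k_3}\frac1{\hat k^2+\hat k_3^2}\le\frac{C\|\mathcal F_k\Omega\|}{J|\hat k|}.
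$$

The operator $\partial V/\partial\theta_x$ is the lattice divergence of bounded bond operators. Parseval's identity therefore gives $\sum_{k\ne0}\|\mathcal F_k\Omega\|^2/\hat k^2\le CL^2$. Finally,

$$
\|A_k^\dagger\Omega\|^2=\|A_k\Omega\|^2+[A_k,A_k^\dagger],\qquad [A_k,A_k^\dagger]\le\frac{\sqrt{\kappa/J}}{2|\hat k|}.
$$

Summing over $k$ gives (8). ∎

## S-3. Cluster expansion

We prove Lemma 2. Leaving the complement of a cluster unexpanded follows Ref. [18], and bounding Wick determinants by Hölder's inequality follows Ref. [19]. The additional step here is to bound each term twice. One bound gives decay but no small factor. The other gives a small factor but no decay. Neither needs any decay of phonon correlations.

### Two preliminary bounds

Let $A(\tau)$ be piecewise constant and equal to $H_{\rm ph}$ plus a bounded operator, not necessarily Hermitian. Trotter's formula and Hölder's inequality for traces give

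$$
\Big|\operatorname{Tr}\mathcal T\Big[e^{-\int_0^\beta A}\prod_mO_m(\tau_m)\Big]\Big|\le\prod_m\|O_m\|\;\exp\Big[\frac1\beta\int_0^\beta\log\operatorname{Tr}e^{-\beta\operatorname{Re}A(\tau)}d\tau\Big].
\tag{S6}
$$

Here $\mathcal T$ is time ordering and $\operatorname{Re}A=(A+A^\dagger)/2$. The same holds for fermions alone.

Let $\gamma$ denote the Majorana operators, and $\mathcal C_\alpha$ their time-ordered covariance for $H_0$. In a strip around real $k$, $E_k$ is analytic and $\operatorname{Re}E_k\ge(1-\eta)\Delta_0$. The heavy modes are on-site and have larger energies. So the covariance at infinite volume and zero temperature is bounded by $Ce^{-\|(x,\tau)\|}$, where

$$
\|(x,\tau)\|=c|x|_1+(1-\eta)\Delta_0|\tau| .
$$

The covariance $\mathcal C_\alpha$ is the signed sum of its periodic images. It obeys the same bound with distances measured on the space-time torus.

### Expansion in clusters

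Divide space-time into cells $v=(\ell,[m,m+1))$, and put

$$
F_v=\exp\Big(-\int_m^{m+1}V_\ell(\tau)d\tau\Big)-1 .
$$

Under time ordering, the $F_v$ commute. The Dyson series and the Feynman–Kac formula give

$$
Z_\alpha=Z_{\rm ph}Z^0_\alpha\;\mathbb E\Big\langle\prod_v(1+F_v)\Big\rangle_\alpha .
$$

Here $\mathbb E$ averages over free phonon paths $\theta(\tau)$, and $\langle\cdot\rangle_\alpha$ is the free fermion expectation at a fixed path.

Let $K_\alpha(X)$ be the joint fermionic cumulant of $\{F_v\}_{v\in X}$ at a fixed path. The moment-cumulant relation writes $\langle\prod(1+F_v)\rangle_\alpha$ as the sum of $\prod_iK_\alpha(X_i)$ over all families of disjoint nonempty sets $X_i$. Substituting $K_\alpha=K_{AA}+\delta K$ gives the first of two finite identities:

$$
\Big\langle\prod_v(1+F_v)\Big\rangle_\alpha=\sum_{\{X_i\}}\prod_i\delta K(X_i)\,\Big\langle\prod_{v\notin\cup X_i}(1+F_v)\Big\rangle_{AA},
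\tag{S7}
$$

$$
\Big\langle OO'\prod_v(1+F_v)\Big\rangle_\alpha=\sum_XK_\alpha(O,O',X)\,\Big\langle\prod_{v\notin X}(1+F_v)\Big\rangle_\alpha .
\tag{S8}
$$

In (S8), $O$ and $O'$ are odd insertions at given times, and $X$ may be empty. The identity holds because a cumulant with only one odd entry vanishes. We treat $O$ and $O'$ as two further vertices alongside the cells.

Multiply every Wick contraction between distinct vertices $v,v'$ by $M_{vv'}$, and call the resulting moment $\mathcal M(M)$. The forest formula [20] states that the cumulant is $\sum_TK(X,T)$, summed over trees $T$ on the vertices, with

$$
K(X,T)=\int_{[0,1]^T}dw\;\Big(\prod_{e\in T}\frac\partial{\partial M_e}\Big)\mathcal M\Big|_{M=M^T(w)} .
\tag{S9}
$$

The entry $M^T_{vv'}(w)$ is the smallest $w_e$ on the path from $v$ to $v'$, and the diagonal entries are 1. This matrix is positive semidefinite, so $M^T_{vv'}=u_v\cdot u_{v'}$ for real unit vectors $u_v$.

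Introduce one independent copy of the free fermions for each coordinate of these vectors, and put $\gamma(u)=\sum_mu^m\gamma^{(m)}$. Then $\mathcal M(M)$ is a thermal expectation in the copies, with vertex $v$ built from $\gamma(u_v)$. This remains true for complex vectors with $u_v\cdot u_v=1$, where the product is bilinear.

Let $I$ be one term of (S7) or (S8), with the trees specified, after applying $Z_{\rm ph}Z^0\,\mathbb E$. We use the following notation:

- $X$ is the set of all cells in its clusters, and $n$ is the total number of vertices.
- $d_v$ are the tree degrees, and $\|T\|$ is the total length of the trees.
- $S(\tau)$ is the set of bonds that $X$ occupies at time $\tau$, so that $\int|S(\tau)|d\tau=|X|$.
- $\hat H^X(\tau)=\hat H-\sum_{\ell\in S(\tau)}V_\ell$ is the Hamiltonian that generates the unexpanded factor.

In (S7) that factor has boundary condition $AA$, so $Z_*=Z_{AA}$ there.

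### First bound: decay

Expand each $F_v$ in its Dyson series and each $V_\ell$ in Majorana monomials. Their coefficients are bounded functions of $\theta$. Together with the unexpanded factor, they form a trace of the type (S6) with $A=\hat H^X$. Since $\hat H^X\ge\hat H-C|S(\tau)|$, this trace is at most $C^{|X|}Z_*$ times the product of the norms of the coefficients.

What remains is a Pfaffian. Each derivative in (S9) extracts one covariance along a tree edge. A vertex with $m_v$ fields offers at most $m_v!/(m_v-d_v)!\le2^{m_v}d_v!$ choices. The remaining Pfaffian is a time-ordered thermal expectation of operators $\gamma(u_v)$ of norm 1, so it is at most 1 by (S6).

At Dyson order $k$ in a cell we have $m_v\le12k$ and a weight $C^k/k!$, so the sum over orders converges. For the terms of (S8) this gives

$$
|I|\le Z_*\,C^n\prod_vd_v!\;e^{-\|T\|}.
\tag{S10}
$$

For the terms of (S7), we claim the same bound with $e^{-\|T\|}$ replaced by $\prod_ie^{-cL}e^{-\|T_i\|/2}$. If the spatial length of $T_i$ is at least $L/2-2$, this follows by bounding the two parts of $\delta K$ separately.

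Otherwise $X_i$ fits in a spatial box of side less than $L/2$. The cumulant is invariant under sign changes $\gamma_x\to\pm\gamma_x$, so we may move the boundary signs out of the box. The vertices for $\alpha$ and $AA$ then coincide. The two covariances differ only by images that wind in space, so their difference is at most $Ce^{-cL}e^{-\|\cdot\|/2}$.

Interpolate with $(1-t)\mathcal C_{AA}+t\,\mathcal C_\alpha$ and differentiate in $t$. With $m$ fields this gives at most $m^2\le4^m$ terms, each containing one such difference. The Pfaffians are still at most 1, because the interpolated covariance is that of the norm-one field $\sqrt{1-t}\,\gamma^{AA}+\sqrt t\,\gamma^{\alpha}$ in two independent systems. This proves the claim.

### Second bound: smallness

We show that, in both expansions,

$$
|I|\le Z_*\,C^nR^{-|X|}\prod_vd_v! .
\tag{S11}
$$

Treat the two parts of each $\delta K$ separately, at a cost of at most $2^n$. Fix $w$ in (S9), and use separate copies for separate clusters.

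For each tree edge $e=\{v,v'\}$, add two coordinates and let $o_e^\pm=(1,\pm i)/\sqrt2$ in them. These vectors satisfy $o_e^\pm\cdot o_e^\pm=0$ and $o_e^+\cdot o_e^-=1$. Add $y_{ev}o_e^+$ to $u_v$, and add $y_{ev'}o_e^-$ to $u_{v'}$. This changes only $M_e$, by $y_{ev}y_{ev'}$. Hence $\partial/\partial M_e=\partial_{y_{ev}}\partial_{y_{ev'}}$ at $y=0$.

Use Cauchy's formula on the circles $|y_{ev}|=d_v^{-1/2}$. It costs $\prod d_v^{d_v/2}\le C^n\prod d_v!$. On these circles the Hermitian norm of $u_v$ is at most $\sqrt2$, so $\|\gamma(u_v)\|\le2$. There are at most $3n$ copies in all.

Next, multiply $V_\ell$ in each cell $v\in X$ by a complex number $z_v$. The factor $F_v$ is the difference between the values at $z_v=1$ and $z_v=0$. For an entire function $\Xi$,

$$
|\Xi(1)-\Xi(0)|\le\frac{1}{R-1}\max_{|z|=R}|\Xi(z)| .
$$

This supplies the factor $R^{-|X|}$. It remains to bound $\Xi$ by $C^nZ_*$, with $C$ independent of $R$, when all $|z_v|=R$.

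The function $\Xi$ is a trace of the type (S6), divided by the partition function of the copies. It has the bounded insertions $O,O'$ if these are present, and its generator is

$$
A(\tau)=\hat H^X(\tau)+H_{\rm copies}+\sum_{v\in X\text{ at time }\tau}z_vV_\ell\big(\gamma(u_v)\big).
$$

Because $u_v\cdot u_v=1$, the substitution $\gamma\to\gamma(u_v)$ preserves the anticommutation relations, and hence the form (S2).

Let $\mathcal N_x$ count the heavy fermions at $x$ in all copies. For a heavy mode $\varphi$ at $x$, any combination $\sum_mu^m\varphi^{(m)}$ maps a unit vector to a vector of norm at most $|u|\langle\mathcal N_x\rangle^{1/2}$. So for $\ell=(x,y)$,

$$
|\langle z_vV_\ell\rangle|\le CR\langle|\nabla_\ell\theta|\rangle+CR\langle\mathcal N_x+\mathcal N_y\rangle^{1/2}\le CR\langle|\nabla_\ell\theta|\rangle+\frac G4\langle\mathcal N_x+\mathcal N_y\rangle+\frac{CR^2}G .
$$

Each site lies on four bonds, and $G\ge R^2$. Therefore

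$$
\operatorname{Re}A(\tau)\ge\Big[\hat H-CR\sum_{\ell\in S(\tau)}|\nabla_\ell\theta|\Big]+\Big[H_{\rm copies}-G\sum_x\mathcal N_x\Big]-C|S(\tau)| .
$$

The two brackets act on different spaces. Lemma 1 with $\rho=CR$ bounds the partition function of the first by $e^{5\beta|S(\tau)|}Z_*$. In the second, the heavy energies remain at least $\xi+G\ge1$. Since $\beta\ge L$, the partition function of each copy grows by at most $(1+e^{-L})^{2L^2}\le2$. Inserting these bounds in (S6) gives $|\Xi|\le C^nZ_*$, which proves (S11).

### Summation

Take the geometric mean of (S10) and (S11), with weights $1-\eta$ and $\eta$:

$$
|I|\le Z_*\,C^nR^{-\eta|X|}\prod_vd_v!\;e^{-(1-\eta)\|T\|}.
\tag{S12}
$$

Use a factor $e^{-\eta\|T\|}$ to sum over the positions of the cells, with one vertex held fixed. This gives a constant per edge.

By Cayley's formula, there are $(n-2)!/\prod(d_v-1)!$ labeled trees with degrees $d_v$. There are at most $4^n$ degree sequences, and $\prod d_v\le2^n$. The factor $(n-2)!$ is canceled because the cells are unlabeled. Thus the sum over clusters of $k$ cells is at most $C(CR^{-\eta})^k$, which is summable for large $R$.

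In (S8) the tree joins the two insertions, so the unused decay is at most $e^{-(1-2\eta)\|O-O'\|}$, where $\|O-O'\|$ is their space-time distance.

- For (b), the term $X=\emptyset$ is $Z_{AA}$ times the free expectation. The other terms sum to at most $CR^{-\eta}e^{-c|x-y|}Z_{AA}$.
- For (a), place the insertions at times $0$ and $\beta/2$ and assign them any site. Their finitely many fields change the bounds by a factor that depends only on $O$ and $L$. The decay rate in time is $(1-2\eta)(1-\eta)\Delta_0\ge(1-3\eta)\Delta_0$.
- For (c), the empty family in (S7) gives $Z_{AA}$. The weights of all single clusters sum to at most $C\beta L^2e^{-cL}$. Dropping the disjointness condition bounds the nonempty families by $Z_{AA}[\exp(C\beta L^2e^{-cL})-1]$.

This completes the proof of Lemma 2. ∎
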